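# Truncated Macdonald identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merca conjectured that the tails of Jacobi's triple product series have nonnegative coefficients after division by only two of the three infinite products. Ding and Sun proved this in 2026. We show that it is the smallest case of a theorem about all affine root systems. For every affine Kac–Moody algebra, every dominant integral weight and every proper parabolic subgroup, the tails of the Weyl–Kac numerator become nonnegative after division by the real-root factors alone. This gives a truncated form of every Macdonald identity. For the triple product itself we show that five linear factors suffice, which proves a conjecture of Zhou, and that four suffice for every tail but the first.

## 1. Introduction

Write $F\succeq G$ if all coefficients of $F-G$ are nonnegative. We use standard $q$-series notation and put $T_j=j(j+1)/2$. The tails of the triple product series are

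$$
\Theta_k(z,q)=\sum_{j\ge k}(-1)^{j-k}q^{T_j}(z^{-j}-z^{j+1}),\qquad \Theta_0=(z,q/z,q;q)_\infty .
$$

### Previous results

Andrews and Merca [2] and Guo and Zeng [9] conjectured that $\Theta_k/(z,q/z,q;q)_\infty$ is nonnegative after the substitution $(z,q)\mapsto(q^S,q^R)$. Mao [14] and Yee [18] proved this, and further proofs are in [16, 17]. Chan, Ho and Mao [4] proved an analogue for the quintuple product.

Merca [15] conjectured that the factor $(q;q)_\infty$ can be deleted. Partial results were obtained in [3, 5, 6, 19]. In particular, Ding and Sun [5] settled the case $R=3S$, using only four factors of the denominator. In 2026 they proved the full conjecture [7], in the two-variable form

$$
\frac{\Theta_k(z,q)}{(z,q/z;q)_\infty}\succeq0\qquad(k\ge1). \tag{1.1}
$$

Zhou [20] then gave a second proof, with strict positivity. He had conjectured in [19] that the finite denominator $(z;q)_{d+1}(q/z;q)_d$ suffices for every $d\ge2$; see [20, Conjecture 1.3]. His proof covers the limit $d=\infty$.

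The triple and quintuple products are the two Macdonald identities [13] of rank one. To my knowledge, no analogue of (1.1) was known in higher rank.

### New results

Let $\mathfrak g$ be an affine Kac–Moody algebra, twisted or untwisted. Let $\alpha_0,\dots,\alpha_n$ be its simple roots, $W$ its Weyl group, $\rho$ a Weyl vector, and $\Delta^+_{\rm re}$ the set of positive real roots. The positive imaginary roots are the positive multiples of $\delta$, and we put $q=e^{-\delta}$.

For $J\subsetneq\{0,\dots,n\}$, let $\ell_J(w)$ be the least length of an element of the coset $W_Jw$. For a dominant integral weight $\lambda$, put

$$
N_{\lambda,J,k}=\sum_{w\in W,\ \ell_J(w)\ge k}(-1)^{\ell(w)-k}\,e^{w(\lambda+\rho)-(\lambda+\rho)} .
$$

For $k=0$ this is the numerator of the Weyl–Kac formula. For $k=0$ and $\lambda=0$ it is the sum side of Macdonald's identity.

**Theorem A.** *For all $\mathfrak g$, $\lambda$, $J$ as above and all $k\ge1$,*

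$$
\frac{N_{\lambda,J,k}}{\prod_{\alpha\in\Delta^+_{\rm re}}(1-e^{-\alpha})}\succeq0
$$

*as a power series in $e^{-\alpha_0},\dots,e^{-\alpha_n}$.*

Here are three cases with $\lambda=0$.

**The triple product.** Type $A_1^{(1)}$ with $J=\{1\}$ gives (1.1).

**The quintuple product.** Type $A_2^{(2)}$, with $J$ the short simple root, gives

$$
\frac{(-1)^k}{(z,q/z;q)_\infty\,(qz^2,q/z^2;q^2)_\infty}\sum_{j<-\lfloor k/2\rfloor\ \text{or}\ j\ge\lceil k/2\rceil}q^{j(3j+1)/2}(z^{-3j}-z^{3j+1})\succeq0 .
$$

Compared with [4], this keeps both variables and omits $(q;q)_\infty$.

**Type $A_{N-1}^{(1)}$.** Take $J=\{1,\dots,N-1\}$ and $\bar\rho=(\frac{N-1}2,\frac{N-3}2,\dots,\frac{1-N}2)$. Let $v$ range over the strictly decreasing vectors in $\bar\rho+\mathbb Z^N$ whose entries have sum $0$ and are pairwise incongruent modulo $N$. Put $\ell(v)=\sum_{i<j}\lfloor (v_i-v_j)/N\rfloor$. With $s_\mu$ the Laurent Schur polynomial,

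$$
\frac{1}{\prod_{i\ne j}(qx_i/x_j;q)_\infty}\sum_{\ell(v)\ge k}(-1)^{\ell(v)-k}\,s_{v-\bar\rho}(x)\,q^{(|v|^2-|\bar\rho|^2)/(2N)}\succeq0 .
$$

At $x_i=1$, the tails of Macdonald's series for $(q;q)_\infty^{N^2-1}$ are thus nonnegative after division by $(q;q)_\infty^{N^2-N}$. For $N=5$ the full series is Dyson's formula for Ramanujan's $\tau$-function.

The second theorem strengthens (1.1) itself.

**Theorem B.**

1. *For every $k\ge2$,*
$$
\frac{\Theta_k(z,q)}{(1-z)(1-qz)(1-q/z)(1-q^2/z)}\succeq0 .
$$
*This is false for $k=1$.*
2. *(Zhou's positivity conjecture.) Let $k\ge1$ and $d\ge2$. The coefficient of $z^mq^{T_k+n}$ in*
$$
\frac{\Theta_k(z,q)}{(z;q)_{d+1}(q/z;q)_d}
$$
*is positive whenever $n\ge0$ and $|m|\le n+k$.*

The four-factor series was previously treated only after specialization: for $(R,S)=(3,1)$ in [5], and for large exponents or large $k$, depending on $R$ and $S$, in [6].

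### Method

By the Garland–Lepowsky theorem, the series in Theorem A is a tail of an Euler characteristic of Lie algebra homology. We show that such tails decrease on passing to a subalgebra, and that the index from which they are nonnegative is subadditive under direct products. An induction on the Dynkin diagram then reduces all $k$ to $k=1$, where there is an explicit injection. The induction starts from Franklin's involution, and it does not use (1.1).

Sections 2 and 3 prove Theorem A. Sections 4 and 5 prove Theorem B and use no Lie theory.

## 2. Tails of homology

All vector spaces in this section are complex and graded by $\bigoplus_i\mathbb Z_{\ge0}\alpha_i$, with finite-dimensional components. Put $\operatorname{ch}V=\sum_\beta\dim V_\beta\,e^{-\beta}$. Lie algebras have no component of degree $0$, and subalgebras and modules are graded. The homology $H_j(\mathfrak s,M)$ lives in degrees of height at least $j$, so the sums below converge formally.

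For Lie algebras $\mathfrak a\subset\mathfrak s$ and an $\mathfrak s$-module $M$, define

$$
c_j(\mathfrak s,\mathfrak a;M)=\operatorname{ch}S(\mathfrak s/\mathfrak a)\cdot\operatorname{ch}H_j(\mathfrak s,M),\qquad
\tau_k(\mathfrak s,\mathfrak a;M)=\sum_{j\ge k}(-1)^{j-k}c_j(\mathfrak s,\mathfrak a;M),
$$

where $S$ denotes the symmetric algebra. Clearly $c_j\succeq0$. We omit $M$ when it is the trivial module $\mathbb C$.

Call the pair $(\mathfrak s,\mathfrak a)$ **$p$-positive** if $\tau_k(\mathfrak s,\mathfrak a)\succeq0$ for all $k\ge p$.

**Lemma 1 (restriction).** *Let $\mathfrak a\subset\mathfrak s\subset\mathfrak u$ and let $M$ be a $\mathfrak u$-module. Then $\tau_k(\mathfrak u,\mathfrak a;M)\succeq\tau_k(\mathfrak s,\mathfrak a;M)$ for all $k\geq 0$, with equality for $k=0$.*

*Proof.* The connected graded algebra $U(\mathfrak u)$ admits a minimal graded free resolution $F_\bullet\to M$, with $F_j\cong U(\mathfrak u)\otimes H_j(\mathfrak u,M)$. By the Poincaré–Birkhoff–Witt theorem, $U(\mathfrak u)$ is free over $U(\mathfrak s)$, on a basis with character $\operatorname{ch}S(\mathfrak u/\mathfrak s)$. So $F_\bullet$ is also a free resolution over $U(\mathfrak s)$. Hence the complex $D_\bullet=\mathbb C\otimes_{U(\mathfrak s)}F_\bullet$ has homology $H_\bullet(\mathfrak s,M)$, and

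$$
\operatorname{ch}D_j=\operatorname{ch}S(\mathfrak u/\mathfrak s)\cdot\operatorname{ch}H_j(\mathfrak u,M).
$$

Let $B_j$ be the image of $D_j\to D_{j-1}$, with $B_0=0$. Then

$$
\operatorname{ch}D_j=\operatorname{ch}H_j(\mathfrak s,M)+\operatorname{ch}B_j+\operatorname{ch}B_{j+1}.
$$

Take the alternating sum over $j\ge k$ and multiply by $\operatorname{ch}S(\mathfrak s/\mathfrak a)$. This gives

$$
\tau_k(\mathfrak u,\mathfrak a;M)=\tau_k(\mathfrak s,\mathfrak a;M)+\operatorname{ch}S(\mathfrak s/\mathfrak a)\cdot\operatorname{ch}B_k. \tag{2.1}
$$

∎

If $\mathfrak a$ is abelian, then $H_j(\mathfrak a)=\Lambda^j\mathfrak a$. Since $\tau_1=c_0-\tau_0$ and $\tau_0(\mathfrak s,\mathfrak a)=\tau_0(\mathfrak a,\mathfrak a)$, we get

$$
\tau_1(\mathfrak s,\mathfrak a)=\operatorname{ch}S(\mathfrak s/\mathfrak a)-\sum_{j\ge0}(-1)^j\operatorname{ch}\Lambda^j\mathfrak a. \tag{2.2}
$$

**Lemma 2 (products).** *If $(\mathfrak s,\mathfrak a)$ is $p$-positive and $(\mathfrak s',\mathfrak a')$ is $p'$-positive, then $(\mathfrak s\times\mathfrak s',\mathfrak a\times\mathfrak a')$ is $(p+p')$-positive.*

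*Proof.* Use primes for the series of the second pair. By the Künneth formula, the $k$th tail of the product is $\sum_{j+j'\ge k}(-1)^{j+j'-k}c_jc'_{j'}$. If $k=i+i'$, the range of summation is the disjoint union of the parts $\{j\ge i,\ j'\ge i'\}$, $\{j<i\}$ and $\{j'<i'\}$. So the tail equals

$$
\tau_i\tau'_{i'}+\sum_{j<i}c_j\,\tau'_{k-j}+\sum_{j'<i'}c'_{j'}\,\tau_{k-j'}. \tag{2.3}
$$

For $k\ge p+p'$, choose $i\ge p$ and $i'\ge p'$. Then every term is nonnegative. ∎

For a monomial $Q\neq1$, let $\mathfrak z(Q)$ be the abelian Lie algebra with character $Q+Q^2+Q^3+\cdots$.

**Lemma 3.** *The pair $(\mathfrak z(Q),\mathfrak z(Q))$ is $2$-positive.*

*Proof.* Let $k\ge2$. The coefficient of $Q^m$ in $\tau_k$ counts the partitions of $m$ into $j\ge k$ distinct parts, with sign $(-1)^{j-k}$.

Franklin's involution [1, Theorem 1.6] pairs all partitions of $m$ into distinct parts, with at most one exception. It changes the number of parts by one. So the coefficient equals the number of pairs whose members have $k$ and $k-1$ parts, plus a contribution $0$ or $\pm1$ from the exception.

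Suppose that contribution is $-1$. Then $m\ge T_{k+1}$, so $(m-T_{k-1},k-1,\dots,2,1)$ is a partition into $k$ distinct parts. Franklin's map deletes its part $1$ and increases its largest part by one. Hence at least one pair of the required kind exists. ∎

**Lemma 4.** *Suppose that $\mathfrak a\cong\mathfrak z(Q)$ and*

$$
A:=\operatorname{ch}S(\mathfrak s/\mathfrak a)\succeq1+\sum_{m\ge2}(m-1)Q^m. \tag{2.4}
$$

*Then $(\mathfrak s,\mathfrak a)$ is $1$-positive. For every integer $h\ge1$, so is $(\mathfrak s\times\mathfrak z(Q^h),\,\mathfrak a\times\mathfrak z(Q^h))$.*

*Proof.* Put

$$
E=(Q;Q)_\infty=\sum_i\varepsilon_iQ^i,\qquad E'=(Q^h;Q^h)_\infty=\sum_i\varepsilon'_iQ^i,\qquad G=\frac{Q^h}{1-Q^h}.
$$

By the pentagonal number theorem, $E=1-Q-Q^2+Q^5+\cdots$, and all $\varepsilon_i,\varepsilon_i'$ lie in $\{0,\pm1\}$.

The pair $(\mathfrak s,\mathfrak a)$ is $2$-positive by Lemmas 1 and 3. Also $\tau_1(\mathfrak s,\mathfrak a)=A-E\succeq0$ by (2.2) and (2.4). This proves the first claim.

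By Lemmas 2 and 3, the product pair is $3$-positive. It remains to check its first two tails.

The first tail is $A-EE'$. The coefficient of $Q^m$ in $EE'$ is $\sum_{i=0}^m\varepsilon_i\varepsilon'_{m-i}$. For $1\le m\le3$, the terms $i=0$ and $i=m$ are nonpositive. For $m\ge4$, the terms $i=3$ and $i=4$ vanish. So the coefficient is at most $m-1$ for every $m\geq1$, and $A-EE'\succeq0$.

By (2.3) with $i=i'=1$, the second tail is

$$
(A-E)(1-E')+A(G-1+E')+\tau_2(\mathfrak s,\mathfrak a)=AG-E(1-E')+\tau_2(\mathfrak s,\mathfrak a).
$$

We have $\pm(1-E')\preceq G$ and $E'-1\preceq Q^{2h}G$. Therefore

$$
E(1-E')=(E+Q)(1-E')+Q(E'-1)\preceq\Big(1+\sum_{m\ge2}Q^m+Q^{2h+1}\Big)G\preceq AG .
$$

The last step uses (2.4) and $2h+1\ge3$. So the second tail is nonnegative. ∎

## 3. Proof of Theorem A

### 3.1 Reduction to the trivial module

Put $\deg(\sum m_i\alpha_i)=\sum_{i\notin J}m_i$. Since $J$ is a proper subset, it is of finite type and $\deg\delta>0$. Let

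$$
\mathfrak u=\bigoplus_{\deg\beta>0}\mathfrak g_\beta,\qquad \mathfrak a=\bigoplus_{m\ge1}\mathfrak g_{m\delta}.
$$

Then $\mathfrak a$ is an abelian subalgebra of $\mathfrak u$. Let $M$ be the irreducible module $L(\lambda)$, with $\mathfrak u$ acting through the Chevalley involution. Give the weight space of weight $\lambda-\beta$ the degree $\beta$.

The Garland–Lepowsky theorem ([8]; see also [11, Theorem 3.2.7]) gives

$$
\operatorname{ch}H_j(\mathfrak u,M)=e^{-\lambda}\sum_{\ell(w)=\ell_J(w)=j}\operatorname{ch}V_J\big(w(\lambda+\rho)-\rho\big).
$$

Here $V_J(\mu)$ is the finite-dimensional irreducible module of highest weight $\mu$ for the Levi subalgebra of $J$, taken with its usual character.

Expand each of these characters by Weyl's formula. The set $\Delta^+_{\rm re}$ is the disjoint union of the positive roots of the Levi subalgebra and the roots of $\mathfrak u/\mathfrak a$, and real roots have multiplicity one. Hence

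$$
\frac{N_{\lambda,J,k}}{\prod_{\alpha\in\Delta^+_{\rm re}}(1-e^{-\alpha})}=\tau_k(\mathfrak u,\mathfrak a;M). \tag{3.1}
$$

Suppose $\lambda$ has positive level. The imaginary root spaces and the centre form a Heisenberg algebra, and $L(\lambda)$ is a direct sum of its Fock modules [10, Proposition 8.4 and Lemma 9.13]. (This is the factorization principle used by Lepowsky and Wilson [12].) So $M$ is free over $U(\mathfrak a)$, and $H_j(\mathfrak a,M)=0$ for $j\ge1$. Lemma 1 with $\mathfrak s=\mathfrak a$ shows that (3.1) is nonnegative.

If $\lambda$ has level zero, then $M=\mathbb C$. This is the case of the Macdonald identities, and it remains to prove that $(\mathfrak u,\mathfrak a)$ is $1$-positive.

### 3.2 Subalgebras attached to subdiagrams

We use the loop realization [10, Theorems 7.4 and 8.3]. It involves a finite-dimensional simple Lie algebra $\bar{\mathfrak g}$, with Cartan subalgebra $\bar{\mathfrak h}$, and a diagram automorphism $\sigma$ of order $r\in\{1,2,3\}$. For a $\sigma$-stable subspace $V\subset\bar{\mathfrak g}$, put

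$$
\mathcal L(V)=\bigoplus_{m\in\mathbb Z}V_m\otimes t^m,\qquad V_m=\{v\in V:\sigma v=e^{2\pi im/r}v\}.
$$

Then $[\mathfrak g,\mathfrak g]$ modulo its centre is $\mathcal L(\bar{\mathfrak g})$, so $\mathfrak u\subset\mathcal L(\bar{\mathfrak g})$. If $v$ has weight $\gamma$ under $\bar{\mathfrak h}^\sigma$, then $v\otimes t^m$ has weight $\gamma+m\delta$. Moreover $\mathfrak a=\mathfrak u\cap\mathcal L(\bar{\mathfrak h})$.

Let $\Gamma$ be the graph whose vertices are the $\sigma$-orbits of nodes of the Dynkin diagram of $\bar{\mathfrak g}$. Two distinct orbits are joined if they contain adjacent nodes. For an orbit $O$, put $r_O=r/|O|\in\{1,r\}$. Inspection of the diagrams shows the following.

- If $r=1$, then $\Gamma$ is a path or a tree of type $D$ or $E$, and all $r_O$ equal $1$.
- If $r>1$, then $\Gamma$ is a path along which $r_O$ is monotone.

For $K\subset\Gamma$, let $\bar{\mathfrak g}_K$ be the semisimple subalgebra attached to the nodes in the orbits of $K$. Let $\bar{\mathfrak h}_K$ be the span of their coroots. Put

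$$
\mathfrak u_K=\mathfrak u\cap\mathcal L(\bar{\mathfrak g}_K),\qquad\mathfrak a_K=\mathfrak u\cap\mathcal L(\bar{\mathfrak h}_K).
$$

Since $\sigma$ permutes the simple coroots, $\mathfrak a_K\cong\prod_{O\in K}\mathfrak z(q^{r_O})$.

Let $K_1,K_2\subset K$ be disjoint, with no edge between them. We allow $K_2=\emptyset$. Let $\mathfrak c\subset\bar{\mathfrak h}_K$ be the common kernel of the simple roots belonging to $K_1\cup K_2$. Then $\bar{\mathfrak g}_{K_1}$, $\bar{\mathfrak g}_{K_2}$ and $\mathfrak c$ are $\sigma$-stable and commute with one another. Also $\bar{\mathfrak h}_K=\bar{\mathfrak h}_{K_1}\oplus\bar{\mathfrak h}_{K_2}\oplus\mathfrak c$. With $\mathfrak z=\mathfrak u\cap\mathcal L(\mathfrak c)$, we obtain

$$
\mathfrak a_K=\mathfrak a_{K_1}\times\mathfrak a_{K_2}\times\mathfrak z\ \subset\ \mathfrak u_{K_1}\times\mathfrak u_{K_2}\times\mathfrak z\ \subset\ \mathfrak u_K,
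\qquad \mathfrak z\cong\prod_{O\in K\setminus(K_1\cup K_2)}\mathfrak z(q^{r_O}). \tag{3.2}
$$

### 3.3 The first tail

**Lemma 5.** *If $K$ is connected, then $\tau_1(\mathfrak u_K,\mathfrak a_K)\succeq0$. If $K=\{O\}$, then $(\mathfrak u_K,\mathfrak a_K)$ satisfies (2.4) with $Q=q^{r_O}$.*

*Proof.* Order $K$ linearly. Fix $O\le O'$ in $K$ and put $p=\min(r_O,r_{O'})$.

Lift the path from $O$ to $O'$ to a path in the Dynkin diagram. The lift contains exactly one node from each orbit on the path. The sum $\theta$ of the corresponding simple roots is a root of $\bar{\mathfrak g}_K$. Let $\gamma_{OO'}$ be its restriction to $\bar{\mathfrak h}^\sigma$. The restricted simple roots, one for each orbit, are linearly independent. So the weights $\pm\gamma_{OO'}$, for all $O\le O'$, are nonzero and pairwise distinct.

We claim that there is $\beta\in\gamma_{OO'}+\mathbb Z\delta$ such that every element of $\pm\beta+p\mathbb Z\delta$ is a weight of $\mathcal L(\bar{\mathfrak g}_K)$. There are two cases.

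- If $\sigma\theta\ne\theta$, the root spaces in the orbit of $\theta$ span a regular representation of $\langle\sigma\rangle$, and likewise for $-\theta$. Then all of $\pm\gamma_{OO'}+\mathbb Z\delta$ occur.
- If $\sigma\theta=\theta$, then $O$ and $O'$ are singletons, so $p=r$. The claim holds because $\sigma$ acts on the root spaces of $\theta$ and $-\theta$ by inverse scalars.

Translating by $p\mathbb Z\delta$, we may assume that $0\le\deg\beta<p\deg\delta$. For all $m\in r_O\mathbb Z_{>0}$ and $m'\in r_{O'}\mathbb Z_{>0}$, the roots $\beta+m\delta$ and $-\beta+m'\delta$ then have positive $\deg$. Choose root vectors $X_{OO',m}$ and $Y_{OO',m'}$ for them in $\mathfrak u_K$. All these vectors belong to distinct real roots, so they are linearly independent modulo $\mathfrak a_K$.

A basis of $\mathfrak a_K$ is indexed by the pairs $(O,m)$ with $O\in K$ and $m\in r_O\mathbb Z_{>0}$. Take a set of such pairs of even size, list it lexicographically, and group consecutive elements in twos. Replace each group $(O,m),(O',m')$ by $X_{OO',m}Y_{OO',m'}$, and multiply.

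This map preserves the grading. It is injective, because $X_{OO',m}$ determines $(O,m)$ and $Y_{OO',m'}$ determines $(O',m')$. Hence

$$
\operatorname{ch}S(\mathfrak u_K/\mathfrak a_K)\succeq\sum_{j\ \rm even}\operatorname{ch}\Lambda^j\mathfrak a_K,
$$

and (2.2) gives the first claim. For $K=\{O\}$, the monomials $1$ and $X_{OO,m}Y_{OO,m'}$, for all $m,m'$, give (2.4). ∎

### 3.4 The induction

We prove by induction on $|K|$ that $(\mathfrak u_K,\mathfrak a_K)$ is $1$-positive for every connected $K$. The case $K=\Gamma$ completes the proof of Theorem A.

The empty set is trivial, and $|K|=1$ follows from Lemmas 4 and 5. Let $|K|\ge2$. By Lemma 5, it suffices to prove $2$-positivity. By Lemmas 1 and 2, it therefore suffices to choose $K_1,K_2$ so that the pair

$$
(\mathfrak u_{K_1}\times\mathfrak u_{K_2}\times\mathfrak z,\ \mathfrak a_K)
$$

from (3.2) is a product of two $1$-positive pairs.

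*Suppose $K$ is not the tree $D_4$.* Then $K$ has a leaf $O$ whose neighbour $O'$ has valency at most two and satisfies $r_O\mid r_{O'}$. In a path, take an end with the smaller value of $r_O$. In type $D$ or $E$, take the end of a longest arm.

Put $K_1=\{O\}$ and $K_2=K\setminus\{O,O'\}$. Then $\mathfrak z\cong\mathfrak z(q^{r_{O'}})$, so $(\mathfrak u_{K_1}\times\mathfrak z,\mathfrak a_{K_1}\times\mathfrak z)$ is $1$-positive by Lemmas 4 and 5. The set $K_2$ is connected or empty, so $(\mathfrak u_{K_2},\mathfrak a_{K_2})$ is $1$-positive by induction.

*Suppose $K$ is the tree $D_4$.* Then $r=1$. Let $K_1$ and $K_2$ be two different leaves, so that $\mathfrak z\cong\mathfrak z(q)\times\mathfrak z(q)$. Both pairs $(\mathfrak u_{K_i}\times\mathfrak z(q),\mathfrak a_{K_i}\times\mathfrak z(q))$ are $1$-positive by Lemmas 4 and 5.

This proves Theorem A. ∎

## 4. Four factors: proof of Theorem B(1)

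Let $p_3(m)$ be the number of partitions of $m$ into parts at most $3$, with $p_3(m)=0$ for $m<0$. For $m\ge0$ it is classically the integer nearest to $(m+3)^2/12$. Squares are $0,1,4$ or $9$ modulo $12$, so

$$
(m+3)^2-4\le12\,p_3(m)\le(m+3)^2+3\qquad(m\ge0). \tag{4.1}
$$

### 4.1 A chain of squares

Put $x=z$ and $y=q/z$. The four factors become $1-x$, $1-y$, $1-x^2y$ and $1-xy^2$. Let

$$
I_j=\{T_j,\dots,T_{j+1}-1\},\qquad S_j=I_j\times I_j,\qquad \Sigma=I_{k-1}\times\{T_k,T_k+1,\dots\}.
$$

Then

$$
\frac{\Theta_k}{(1-x)(1-y)}=\sum_{j\ge k}(-1)^{j-k}\sum_{a\in I_{j-1}\cup I_j}\ \sum_{b\ge T_j}x^ay^b=\sum_{a,b}f(a,b)x^ay^b, \tag{4.2}
$$

where

$$
f=\mathbf 1_\Sigma+\sum_{j\ge k}(-1)^{j-k}\mathbf 1_{S_j}.
$$

Call $S_j$ *positive* or *negative* according to its sign in $f$. The coefficient of the four-factor series at $P=(a,b)$ is

$$
c(P)=\sum_{g,h\ge0}f\big(P-g(2,1)-h(1,2)\big).
$$

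For $k=1$ and $P=(5,5)$, the points $(0,1)$ and $(2,2)$ each contribute $+1$. The points $(3,4)$, $(4,3)$ and $(5,5)$ each contribute $-1$. So the coefficient of $z^0q^5$ is $-1$. From now on let $k\ge2$.

Use the coordinates $u=2a-b$ and $v=2b-a$. They identify $\mathbb Z^2$ with the pairs $u\equiv v\pmod3$. In these coordinates, $c(u,v)$ is the sum of $f$ over the points $(u',v')$ with

$$
u'\le u,\qquad v'\le v,\qquad v'\equiv v\pmod 3 .
$$

On $S_j$, both coordinates lie in $[T_{j-1},T_{j+2}-3]$. On $\Sigma$ we have $u'<T_k$.

If $\min(u,v)<T_k$, no negative square contributes, so $c(u,v)\ge0$. Otherwise the contribution of $\Sigma$ depends only on $v$, and it is nondecreasing when $v$ increases by $3$. The contribution of the squares is symmetric in $u$ and $v$. We may therefore assume

$$
u\ge v\ge T_k .
$$

Write $v=T_j+s$ with $j\ge k$ and $0\le s\le j$.

### 4.2 Sums along lines

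Substitute $(x,y)=(t^{-1},t^2)$ in (4.2), so that $x^ay^b$ becomes $t^{2b-a}$. The $j$th term becomes $(-1)^{j-k}(1-t^2)^{-1}\sum_{i\in I_{j-1}\cup I_j}t^i$, and the sum over $j$ telescopes. So the totals of $f$ along the lines $v'=\text{const}$ have generating function

$$
\frac{t^{T_{k-1}}-t^{T_k}}{(1-t)(1-t^2)}\succeq0. \tag{4.3}
$$

Suppose $j=k$. A line $v'=\text{const}\le v$ can meet only $\Sigma$, $S_k$ and $S_{k+1}$, in this order as $u'$ increases. Its positive values precede its negative values, and its total is nonnegative. Hence all its partial sums are nonnegative, and $c(u,v)\ge0$.

Now let $j>k$, so that $j\ge3$. By (4.3), the sum of $f$ over all points with $v'\le v$ and $v'\equiv v \pmod 3$ is

$$
L=p_3(v-T_{k-1})-p_3(v-T_k).
$$

Let $\nu$ be the number of points of positive squares in the region

$$
\mathcal C=\{u'>v,\ \ v'\le v,\ \ v'\equiv v \ (\mathrm{mod}\ 3)\}.
$$

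This region misses $\Sigma$, and the only squares it can meet are $S_{j-1}$, $S_j$ and $S_{j+1}$. Since $u\ge v$, we have $c(u,v)\ge L-\nu$. As $L$ and $\nu$ are integers, it suffices to show that $12(L-\nu)>-12$.

By (4.1),

$$
12L\ge k(j^2+j+6-k^2)+2ks-7. \tag{4.4}
$$

The function $k\mapsto k(j^2+j+6-k^2)$ is concave on $[2,j-1]$. Its value at $j-1$ exceeds its value at $2$ by $j^2-9\ge0$. Therefore

$$
12L\ge2j^2+2j+4s-3. \tag{4.5}
$$

### 4.3 The case $j-k$ odd

Here the relevant positive squares are $S_{j+1}$ and $S_{j-1}$.

Write a point of $S_{j+1}$ as $(a,b)=(T_{j+2}-1-g,\ T_{j+1}+h)$ with $g,h\geq0$. If it lies in $\mathcal C$, then $g+2h+3i=s$ for some $i\ge0$.

Write a point of $S_{j-1}$ as $(a,b)=(T_j-1-g,\ T_{j-1}+h)$ with $g,h\geq0$. If it lies in $\mathcal C$, then $h+2g+3i=j-5-s$ for some $i\ge0$.

Hence $\nu\le p_3(s)+p_3(j-5-s)$. If $s\le j-5$, then (4.1) gives

$$
12\nu\le(s+3)^2+(j-2-s)^2+6\le(j+1)^2-12 .
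$$

Otherwise $12\nu\le(s+3)^2+3$. In both cases $12\nu\le j^2+2j+4s+12$. With (4.5), this gives $12(L-\nu)\ge j^2-15>-12$.

### 4.4 The case $j-k$ even

Now $j\ge k+2$, and the only relevant positive square is $S_j$. In $(a,b)$-coordinates, the points of $\mathcal C$ are

$$
(v,v)+g(2,1)-h(1,2),\qquad g\ge1,\ h\ge0 .
$$

The diagonal $a-b=e\ge1$ contains exactly $e$ of them, spaced three steps apart. For $e\le j$ it contains $j+1-e$ consecutive points of $S_j$, and for $e>j$ it contains none. So

$$
\nu\le M_j:=\sum_{e=1}^j\min\Big(e,\Big\lceil\frac{j+1-e}3\Big\rceil\Big)=\sum_{i\ge0}\max(j-4i,0)\le\frac{(j+2)^2}8 .
$$

For the equality, count the pairs $(e,i)$ with $i\geq 0$ and $i+1\le e\le j-3i$. For the last inequality, note that a sum with $l$ nonzero terms equals $l(j+2-2l)$.

By (4.5), $12(L-\nu)\ge j^2/2-4j-9$, which exceeds $-12$ for $j\ge8$. For the remaining pairs, (4.4) gives these bounds:

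| $(j,k)$ | $(4,2)$ | $(5,3)$ | $(6,2)$ | $(6,4)$ | $(7,3)$ | $(7,5)$ |
|---|---|---|---|---|---|---|
| $L\ge$ | 4 | 7 | 7 | 11 | 13 | 15 |
| $M_j$ | 4 | 6 | 8 | 8 | 10 | 10 |

Only $(j,k)=(6,2)$ is left. If $s\ge1$, then (4.4) gives $L\ge8$. If $s=0$, membership in $S_6$ requires $2g-h\le6$ and $2h\le g$. The solutions are

$$
(g,h)=(1,0),(2,0),(3,0),(2,1),(3,1),(4,2),
$$

so $\nu\le6<L$. This proves Theorem B(1). ∎

## 5. Five factors: proof of Theorem B(2)

Increasing $d$ multiplies the series by a nonnegative series with constant term $1$. So we may take $d=2$.

### 5.1 The case $k\ge2$

Keep the notation of Section 4. The fifth factor is $1-q^2z=1-x^3y^2$. The coefficient at $P$ is therefore $\sum_{i\ge0}c(P-i(3,2))$, and every term is nonnegative. We must show that this sum is positive on

$$
\mathcal R=\{(a,b):\ a\ge T_{k-1},\ \ b\ge T_k,\ \ 2b-a\ge T_{k-1}\}.
$$

It suffices to prove $c(P)>0$ when $P\in\mathcal R$ and $P-(3,2)\notin\mathcal R$. Such a point satisfies $a\le T_{k-1}+2$, or $b\le T_k+1$, or $2b-a=T_{k-1}$. In each case no negative square contributes to $c(P)$.

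Now subtract $(2,1)$ from $P$ as often as possible without leaving $\mathcal R$. The final point has $a\le T_{k-1}+1$ or $b=T_k$, so it lies in $\Sigma\cup S_k$. It contributes $+1$ to $c(P)$.

### 5.2 The case $k=1$

By the triple product identity,

$$
\frac{\Theta_1}{(z;q)_3(q/z;q)_2}=\frac1{(qz,q/z;q)_2}-(q,q^3z,q^3/z;q)_\infty .
$$

Both terms are invariant under $z\mapsto1/z$. For $m\ge0$, let $A_m$ and $E_m$ be the coefficients of $z^m$ in $1/(qz,q/z;q)_2$ and $(q,q^3z,q^3/z;q)_\infty$. We must prove

$$
A_m-E_m\succeq\frac{q^{\max(m,1)}}{1-q}. \tag{5.1}
$$

Put $[i]=1+q+\dots+q^{i-1}$. Then $A_m=\sum_{i\ge0}q^{2i+m}[i+1][i+m+1]$. Summing for $m=0$, and using $[i+m+1]\succeq[i+1]+q^{i+1}$ for $m\ge1$, we get

$$
A_0=\frac{(1+q^3)^2}{(1-q^2)(1-q^4)(1-q^6)},\qquad A_m\succeq q^m(A_0+q+q^5)\quad(m\ge1). \tag{5.2}
$$

Apply Euler's expansion to the two products involving $z$, and then to $(q;q)_\infty/(q;q)_{i+m}=(q^{i+m+1};q)_\infty$. This gives

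$$
E_m=\sum_{i,h\ge0}\frac{(-1)^{m+h}q^{T_{m+i+h}+2m+\binom i2+5i}}{(q;q)_i(q;q)_h}
=\sum_{j\ge m}(-1)^jq^{T_j+2m}{j-m+4\brack4}.
$$

The second equality is the finite $q$-binomial theorem, applied with $j=m+i+h$ fixed. Put

$$
\Pi=\sum_{j\ge2,\ j\ \rm even}q^{T_j}{j+4\brack4}.
$$

The polynomial ${j+4\brack4}$ counts partitions with at most $j$ parts, each at most $4$. Appending $m$ parts equal to $1$ shows that $q^m{j-m+4\brack4}\preceq{j+4\brack4}$. Discard the terms of $E_m$ with odd $j$, except for $j=1$ when $m=0$. We obtain

$$
E_0\preceq1-q-q^5+\Pi,\qquad E_m\preceq q^m\Pi\quad(m\ge1).
$$

Together with (5.2), this reduces (5.1) to the following lemma.

**Lemma 6.** $A_0+q+q^5-\Pi\succeq1/(1-q)$.

*Proof.* Let $a_n$ and $\pi_n$ be the coefficients of $q^n$ in $A_0$ and $\Pi$. By (5.2),

$$
a_{2h}=p_3(h)+p_3(h-3),\qquad a_{2h+1}=2p_3(h-1).
$$

The following values prove the claim for $n\le13$.

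| $n$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $a_n$ | 1 | 0 | 1 | 2 | 2 | 2 | 4 | 4 | 5 | 6 | 7 | 8 | 10 | 10 |
| $\pi_n$ | 0 | 0 | 0 | 1 | 1 | 2 | 2 | 3 | 2 | 2 | 2 | 2 | 2 | 3 |

Let $n\ge14$. By (4.1), $24a_n\ge(n-1)(n+7)$. We show that $24\pi_n<(n-1)(n+7)$.

For even $j$, let $\mu_j$ be the largest coefficient of ${j+4\brack4}$. Direct expansion gives

$$
(\mu_2,\mu_4,\mu_6,\mu_8)=(3,8,18,33).
$$

For a general bound, choose $l\in\{j+1,j+3\}$ coprime to $6$. The polynomial ${j+4\brack4}=(q^{j+1};q)_4/(q;q)_4$ vanishes at every $l$th root of unity other than $1$. So its coefficients have the same sum on each residue class modulo $l$. Hence $\mu_j\le\binom{j+4}4/l$, and

$$
24\mu_j\le(j+2)(j+3)(j+4).
$$

Choose an even $j\ge4$ with $T_j\le n<T_{j+2}$. The $i$th term of $\Pi$ has degree $T_i+4i<T_{i+4}$, so only the terms $j$ and $j-2$ contribute to $\pi_n$. Thus $\pi_n\le\mu_j+\mu_{j-2}$.

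- For $j=4$, we have $24\pi_n\le264<13\cdot21$.
- For $j=6$ and $n\in\{21,22\}$, the term $j=6$ contributes only $1$, so $24\pi_n\le216<20\cdot28$.
- For $j=6$ and $n\ge23$, we have $24\pi_n\le624<22\cdot30$.
- For $j=8$, we have $24\pi_n\le1224<35\cdot43$.
- For $j=10$, we have $24\pi_n\le2976<54\cdot62$.
- For $j\ge12$, we have $24\pi_n\le(j+2)(2j^2+8j+12)<T_j^2\le(n-1)(n+7)$.

In the last case, the strict inequality reads $5544<6084$ at $j=12$. After division by $j^3$, its left side decreases with $j$ and its right side increases. ∎

This completes the proof of Theorem B.

## 6. Remarks

1. **What the coefficients count.** Take $\mathfrak s=\mathfrak a$ in (2.1). If $\lambda$ has positive level, or if $\beta\notin\mathbb Z\delta$, the coefficient of $e^{-\beta}$ in Theorem A is $\dim(B_k)_\beta$. So all the difficulty in Theorem A lies at level zero, in the pure powers of $q$.

2. **The full denominator.** With $\mathfrak s=\mathfrak a=0$, formula (2.1) identifies the tail divided by the full Weyl–Kac denominator with the character of the $k$th syzygy of $L(\lambda)$. This weaker positivity is the analogue of the theorem of Mao and Yee. It holds for every symmetrizable Kac–Moody algebra and every $J$ of finite type, and it can also be read off from the resolution in [8].

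3. **Connectedness is needed.** The deletion of the imaginary factors is not a formal consequence of having a resolution. For the loop algebra of $\mathfrak{sl}_2^{\oplus6}$, the corresponding first tail is $\prod_{i=1}^6(qz_i,q/z_i;q)_\infty^{-1}-(q;q)_\infty^6$. Its coefficient of $q^2z_1^0\cdots z_6^0$ is $6-9<0$.

4. **Open questions.** I do not know whether a fixed finite set of real roots suffices in every affine type, as it does in Theorem B. Nor do I know whether Theorem A extends to indefinite Kac–Moody algebras.
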